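\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{keylemma}{Key Lemma}
\numberwithin{equation}{section}

\title{Independent domination of cubic graphs without short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The {\it independent domination number} $i(G)$ of a graph $G$ is the smallest size of a maximal independent set of $G$. Verstra\"ete conjectured that $i(G)\le\frac13|V(G)|$ for every cubic graph $G$ with girth at least $6$. The best known upper bound for these graphs, due to Cho, Choi, Kwon, and Park, is $\frac5{14}|V(G)|$.

We prove the conjectured bound for all cubic graphs with girth at least $14$. For cubic graphs with girth at least $6$ and no $7$-cycles, we lower $\frac5{14}$ to $\frac9{26}$. This covers all bipartite cubic graphs without $4$-cycles. If $8$-cycles are also absent, then the constant drops to $\frac{11}{32}$.
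\end{abstract}

\section{Introduction}

We consider only finite simple graphs. A set $S$ of vertices of a graph $G$ is {\it dominating} if every vertex outside $S$ is adjacent to a vertex of $S$. The smallest size of a dominating set is the {\it domination number} $\gamma(G)$. The smallest size of a set that is both dominating and independent is the {\it independent domination number} $i(G)$. Goddard and Henning~\cite{GH} survey the latter parameter.

Lam, Shiu, and Sun~\cite{LSS} proved that $i(G)\le\frac25|V(G)|$ for every connected cubic graph other than $K_{3,3}$. A preprint of Bre\v sar, Dravec, and Henning~\cite{BDH} gives $\frac38|V(G)|$ when $C_5\square K_2$ is excluded as well. More is expected when $G$ has no short cycles.

\begin{conjecture}[Verstra\"ete, see~\cite{GH}]\label{conj}
Every cubic graph $G$ with girth at least $6$ satisfies $i(G)\le\frac13|V(G)|$.
\end{conjecture}

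Henning, L\"owenstein, and Rautenbach~\cite{HLR} obtained the constant $\frac4{11}$ for bipartite cubic graphs with girth at least $6$. Abrishami and Henning removed the bipartite condition~\cite{AH18}, and they reached $\frac5{14}$ in the bipartite case~\cite{AH22}. All of these results are contained in the following theorem.

\begin{theorem}[Cho, Choi, Kwon, and Park~\cite{CCKP}]\label{thm:old}
Every cubic graph $G$ without $4$-cycles satisfies $i(G)\le\frac5{14}|V(G)|$.
\end{theorem}

The generalized Petersen graph $P(7,2)$, whose girth is $5$, attains this bound. Constants below $\frac13$ follow from local algorithms once the girth is sufficiently large, see Hoppen and Wormald~\cite{HW}. However, we know of no earlier improvement of Theorem~\ref{thm:old} for a specified girth, or for bipartite graphs.

The situation is better for ordinary domination. L\"owenstein and Rautenbach~\cite{LR} proved $\gamma(G)\le\frac13|V(G)|$ for cubic graphs with girth at least $83$. Dorbec and Henning~\cite{DH} proved it for girth at least $6$ in the absence of $7$-cycles and $8$-cycles. Very recently, Cheng, Shen, and Zhang~\cite{CSZ} proved it for girth at least $6$ with no further condition. The dominating sets in these results need not be independent.

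Our first result improves Theorem~\ref{thm:old} for a class that contains every bipartite cubic graph without $4$-cycles and every cubic graph with girth at least $8$.

\begin{theorem}\label{thm:no7}
Let $G$ be a cubic graph with girth at least $6$ and without $7$-cycles. Then $i(G)\le\frac9{26}|V(G)|$. If $G$ has no $8$-cycles either, then $i(G)\le\frac{11}{32}|V(G)|$.
\end{theorem}

Our second result reaches the conjectured constant.

\begin{theorem}\label{thm:14}
If $G$ is a cubic graph with girth at least $14$, then $i(G)\le\frac13|V(G)|$.
\end{theorem}

These theorems fall short of Conjecture~\ref{conj}, which remains open for girths $6$ to $13$. Our arguments rely on the absence of $7$-cycles, so $\frac5{14}$ is still the best constant known for the class of all cubic graphs with girth at least $6$.

The proofs in~\cite{CCKP,CSZ,DH} use induction on subcubic graphs whose vertices are weighted according to their degrees. We stay inside the cubic graph instead. We choose an extremal minimum independent dominating set, restrict its structure by exchanges, and finish by discharging. Controlling private neighbors through an extremal choice is a classical idea, see for example Bollob\'as and Cockayne~\cite{BC}.

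Section~\ref{sec:ex} sets up the exchanges. Theorems~\ref{thm:no7} and~\ref{thm:14} are proved in Sections~\ref{sec:no7} and~\ref{sec:14}, and Section~\ref{sec:ratio} records the resulting bounds on $i(G)/\gamma(G)$. For $X\subseteq V(G)$, we write $N(X)$ for the set of vertices with a neighbor in $X$, and $N[X]=N(X)\cup X$.

\section{Exchanges in a minimum independent dominating set}\label{sec:ex}

In Sections~\ref{sec:ex}--\ref{sec:14}, $G$ is a cubic graph on $n$ vertices with no cycle of length $3$, $4$, $5$, or $7$. An {\it $i$-set} is an independent dominating set of size $i(G)$.

Let $S$ be an $i$-set. The {\it owners} of a vertex $v\notin S$ are its neighbors in $S$, and $\ell(v)$ is their number. We call $v$ {\it private}, a {\it double}, or a {\it triple} when $\ell(v)$ is $1$, $2$, or $3$, respectively. Doubles and triples are {\it shared} vertices.

For $s\in S$, let $p(s)$ be the number of private neighbors of $s$, and let $S_j=\{s\in S\mid p(s)=j\}$. The {\it type} of a shared vertex $v$ is the list of the values of $p$ on its owners, and $p(v)$ is the sum of this list. For example, a triple of type $012$ has one owner in each of $S_0$, $S_1$, and $S_2$.

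For $s\in S_1$, let $s^*$ be the private neighbor of $s$. We say that $s$ {\it hits} $t\in S$ if $s^*$ is adjacent to a private neighbor of $t$. This relation is symmetric on $S_1$. A vertex of $S_1$ is {\it anchored} if it is hit, and {\it free} otherwise.

Each $s\in S_1$ has two shared neighbors. Let $\tau(s)$ be the number of triples among them. Each of the two neighbors of $s^*$ other than $s$ is private or a double. Let $\delta(s)$ be the number of doubles among them. To {\it flip} $s$ is to replace $s$ by $s^*$.

\begin{lemma}\label{lem:flip}
Flipping $s\in S_1$ gives an $i$-set in which $s$ is the only private neighbor of $s^*$. Moreover, the following hold:
\begin{enumerate}[\rm(i)]
\item The number of triples changes by $\delta(s)-\tau(s)$.
\item A vertex $t\in S\setminus\{s\}$ gains one private neighbor if $s$ and $t$ own a common double, and it loses one if $s$ hits $t$. At most one of these happens, and otherwise the private neighbors of $t$ do not change.
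\item If $s$ hits an owner of a shared vertex $v$, then $v$ keeps its owners, and none of them gains a private neighbor.
\end{enumerate}
\end{lemma}

\begin{proof}
The two shared neighbors of $s$ lose an owner, and the two neighbors of $s^*$ other than $s$ gain one. These four vertices are distinct, and no other vertex outside $S\cup\{s^*\}$ is affected. Two changes at the same $t$ would close a cycle of length at most $5$. This proves everything but (iii).

Let $u$ be a private neighbor of an owner $t$ of $v$ with $us^*\in E(G)$. If $v$ were adjacent to $s^*$ or to $s$, then $G$ would have a $4$-cycle or a $5$-cycle. By (ii), $t$ gains nothing. If another owner $t'$ of $v$ owned a double $c$ together with $s$, then $v\,t\,u\,s^*s\,c\,t'v$ would be a $7$-cycle.
\end{proof}

\begin{lemma}\label{lem:size}
The following hold for every $i$-set $S$:
\begin{enumerate}[\rm(i)]
\item Every shared vertex $v$ satisfies $p(v)\ge\ell(v)-1$.
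\item No owner of a shared vertex of type $01$, $011$, or $002$ is hit.
\item A triple of type $111$ has at most one anchored owner.
\end{enumerate}
\end{lemma}

\begin{proof}
(i): Otherwise $v$ has type $00$, $000$, or $001$. Replace the owners of $v$ by $v$ and their private neighbor, if they have one. The new set is smaller, and it is independent since $G$ has no triangles. It is dominating since two owners of $v$ have no common neighbor other than $v$. This is a contradiction.

(ii): By Lemma~\ref{lem:flip}~(iii), flipping a vertex that hits an owner would contradict (i).

(iii): Suppose that $s$ and $s'$ are owners of a triple $w$ of type $111$, that $y$ hits $s$, and that $y'$ hits $s'$. Flipping a vertex that hits both $s$ and $s'$ would contradict (i). So $y$ does not hit $s'$, and $y\ne y'$. Also, $y$ does not hit $y'$, as otherwise $w\,s\,s^*y^*y'^*s'^*s'w$ is a $7$-cycle.

After $y$ is flipped, $w$ has type $011$. By (ii), $y'$ no longer hits $s'$, so $y'$ has gained a private neighbor. Thus $y$ and $y'$ own a common double $c$.

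Now return to $S$ and flip $s'$. Since $s'$ hits $y'$, the double $c$ gets type $01$. The vertex $s'$ hits neither $y$ nor $s$, and it owns no double together with either of them, by Lemma~\ref{lem:flip}~(iii) and the absence of $4$-cycles. Hence $s$ still hits $y$, which contradicts (ii).
\end{proof}

An $i$-set $S$ is {\it lean} if $|S_0|$ is as small as possible. By Lemma~\ref{lem:flip}~(ii), flipping a free vertex adds no vertex to $S_0$, so it turns a lean set into a lean set.

\begin{lemma}\label{lem:lean}
The following hold for every lean set $S$:
\begin{enumerate}[\rm(i)]
\item No shared vertex has type $01$ or $011$.
\item No free vertex hits an owner of a shared vertex of type $02$ or $012$.
\item If $t\in S_2$ owns a triple of type $002$ and $u$ is a private neighbor of $t$, then each neighbor of $u$ other than $t$ is a double or a private neighbor of a vertex of $S_3$.
\end{enumerate}
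\end{lemma}

\begin{proof}
(i): In both cases the owners in $S_1$ are free by Lemma~\ref{lem:size}~(ii). For type $01$, flipping that owner decreases $|S_0|$. For type $011$, flipping one of them gives a lean set with a double of type $01$.

(ii): By Lemmas~\ref{lem:flip}~(iii) and~\ref{lem:size}~(i), flipping such a vertex gives a lean set that contradicts (i).

(iii): Let $v$ be the triple, let $x,x',t$ be its owners, and let $u,u'$ be the private neighbors of $t$. Then $S'=(S\setminus\{x,x',t\})\cup\{v,u,u'\}$ is an $i$-set. Since $G$ has girth at least $6$, we have $u,u'\in S'_0$, while $x$ is a private neighbor of $v$.

Suppose that a neighbor $r$ of $u$ or $u'$ is a private neighbor of some $t'\in S_1\cup S_2$. By Lemma~\ref{lem:size}~(ii), $t'\in S_2$. A common neighbor of $t'$ and one of $t,x,x'$ would close a $5$-cycle or a $7$-cycle, so $t'$ gains no private neighbor. Thus $r$ is a double of type $00$ or $01$ with respect to $S'$, and the first is impossible. This shows that no vertex of $S\cap S'$ loses all of its private neighbors. So $S'$ is lean, and the existence of $r$ contradicts (i).
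\end{proof}

A lean set is {\it optimal} if it has the fewest triples among all lean sets. A free vertex $s$ is {\it balanced} if $\delta(s)=\tau(s)$, and {\it loose} if $\delta(s)>\tau(s)$.

\begin{lemma}\label{lem:opt}
Let $S$ be optimal, and let $s$ be a free vertex.
\begin{enumerate}[\rm(i)]
\item The vertex $s$ is balanced or loose.
\item If $s$ is balanced, then every free owner of a double adjacent to $s^*$ is loose.
\item If $s^*$ is adjacent to a double with two anchored owners, then $\tau(s)\le1$ and $G$ has an $8$-cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S'$ be the lean set obtained by flipping $s$. Part (i) follows from Lemma~\ref{lem:flip}~(i).

(ii): Here $S'$ is optimal. Let $t$ be a free owner of a double $w$ adjacent to $s^*$. Since $G$ has girth at least $6$, we have $t\in S'_1$, the value $\tau(t)$ increases by one, and $\delta(t)$ does not increase. Apart from $s^*$, whose private neighbor is $s$, the vertices of $S'_1\setminus S_1$ are the vertices of $S_2$ hit by $s$. If one of them hit $t$ in $S'$, then $G$ would have a $7$-cycle through $s^*,w,t,t^*$. Thus $t$ is free in $S'$. Applying (i) to $S'$ shows that $t$ is loose in $S$.

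(iii): The double $w$ in question becomes a triple of type $111$ in $S'$. By Lemma~\ref{lem:size}~(iii), one of its former owners, say $a$, is free in $S'$. So a vertex $y$ that hits $a$ in $S$ has gained a private neighbor, which means that $y$ and $s$ own a common double $c$. Then $\tau(s)\le1$, and $s\,s^*w\,a\,a^*y^*y\,c\,s$ is an $8$-cycle.
\end{proof}

From now on, we fix an optimal set $S$. Define
\[
\mu(v)=\sum_{s\in N(v)\cap S}p(s)^2-\ell(v)(\ell(v)-1)
\]
for each shared vertex $v$, and let $\mu(s)=6$ for $s\in S_3$. Let $\mu$ be zero on all other vertices. By Lemmas~\ref{lem:size}~(i) and~\ref{lem:lean}~(i), the possible types and their values are as follows:
\[
\begin{array}{c|ccccccccccc}
\text{type}&02&11&12&22&002&012&022&111&112&122&222\\ \hline
\mu&2&0&3&6&-2&-1&2&-3&0&3&6
\end{array}
\]

Let $m_j$ be the number of vertices outside $S$ with $j$ owners. The total contribution of a vertex $s\in S$ to $\mu$ is $2p(s)$. Since $3|S|=m_1+2m_2+3m_3$ and $n=|S|+m_1+m_2+m_3$, we obtain
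\begin{equation}\label{eq:sum}
\sum_{v\in V(G)}\mu(v)=2m_1-2m_2-6m_3=6(n-3|S|).
\end{equation}

Both discharging arguments use the following notion. The {\it sponsor} of a double is the double itself. The {\it sponsor} of a private neighbor of $t$ is $t$ if $t\in S_3$, and it is the unique shared neighbor of $t$ if $t\in S_2$. If $s$ is free, then both neighbors of $s^*$ other than $s$ have a sponsor. Note that a double has one neighbor outside $S$, whereas a private vertex has two.

\section{Graphs without $7$-cycles}\label{sec:no7}

In this section we prove Theorem~\ref{thm:no7}. Let $k=9$ if $G$ has an $8$-cycle, and let $k=11$ otherwise. Set $h=\frac32(k-1)\in\{12,15\}$.

Give each vertex $v$ the charge $k\mu(v)$, and give an additional $6$ to each vertex of $S$. Each vertex of $S_0\cup S_2$ divides this $6$ equally among its shared neighbors. We call the result the {\it initial charge}. By~\eqref{eq:sum}, its sum is $6\big(kn-(3k-1)|S|\big)$. So it suffices to make every charge non-negative, which we do by the following rules.

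\smallskip\noindent\textbf{[Rule 1]}
An anchored vertex sends $3$ to each shared neighbor. A free vertex sends $h$ to each adjacent triple. To each adjacent double, it sends $h-9$ if it is balanced and $h-6$ if it is loose.

\smallskip\noindent\textbf{[Rule 2]}
Let $s$ be free, and let $r\ne s$ be a neighbor of $s^*$. If $r$ is private, then its sponsor sends $3$ to $s$. If $r$ is a double, then $r$ sends $h-3$ to $s$ when $s$ is balanced and $r$ has at most one anchored owner, and it sends $h-6$ otherwise.

\smallskip\noindent\textbf{[Rule 3]}
Let $v$ be a triple of type $002$ with owner $t\in S_2$. For each of the four edges $ur$ such that $u$ is a private neighbor of $t$ and $r\ne t$, the sponsor of $r$ sends $3$ to $v$.

\smallskip
By Lemma~\ref{lem:lean}~(iii), the sponsors in Rule~3 exist, and they are doubles paying for themselves or vertices of $S_3$.

\begin{claim}
Every vertex of $S$ has non-negative final charge.
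\end{claim}

\begin{proof}
A vertex of $S_3$ starts with $6k+6$ and sends at most $18$. An anchored vertex starts with $6$ and sends $6$.

Let $s$ be free, and suppose first that $s^*$ is not adjacent to a double with two anchored owners. The final charge of $s$ is then given by
\[
\begin{array}{c|cccccc}
(\tau(s),\delta(s))&(0,0)&(1,1)&(2,2)&(0,1)&(0,2)&(1,2)\\ \hline
\text{final charge}&30-2h&15-h&0&15-h&6&0
\end{array}
\]
and all entries are non-negative. Now suppose that $s^*$ is adjacent to such a double. By Lemma~\ref{lem:opt}~(iii), $h=12$ and $\tau(s)\le1$. Only the entry for $(1,1)$ changes, and it drops from $3$ to $0$.
\end{proof}

\begin{claim}
Every shared vertex has non-negative final charge.
\end{claim}

\begin{proof}
Each owner in $S_1$ sends at least $3$ to a shared vertex. A shared vertex sends at most $12$ on behalf of the private neighbors of each owner in $S_2$, and a double sends at most $h-3$ on its own behalf.

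Let $w$ be a double of type $11$. It starts with $0$ and receives at least $6$. This covers Rule~3. It also covers Rule~2 when both owners are anchored, since then $h=12$ by Lemma~\ref{lem:opt}~(iii). Suppose that $w$ has a free owner. Then $w$ receives at least $3+(h-9)=h-6$. If $w$ has to send $h-3$, then its free owner is loose by Lemma~\ref{lem:opt}~(ii), so $w$ receives at least $3+(h-6)$.

A triple of type $111$ has two free owners by Lemma~\ref{lem:size}~(iii). A shared vertex of type $02$, $002$, or $012$ sends nothing on behalf of private vertices, by Lemmas~\ref{lem:size}~(ii) and~\ref{lem:lean}. Thus the remaining types are settled by the following table.
\[
\begin{array}{c|c|c|c}
\text{type}&\text{initial charge}&\text{receives at least}&\text{sends at most}\\ \hline
02&2k+8&0&h-3\\
12&3k+6&3&h+9\\
22&6k+12&0&h+21\\
002&10-2k&12&0\\
012&8-k&3&0\\
022&2k+14&0&24\\
111&-3k&2h+3&0\\
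112&6&6&12\\
122&3k+12&3&24\\
222&6k+18&0&36
\end{array}
\]
In every row, the final charge is non-negative for both $(k,h)=(9,12)$ and $(k,h)=(11,15)$.
\end{proof}

Hence $i(G)=|S|\le\frac{k}{3k-1}n$, which proves Theorem~\ref{thm:no7}.

\section{Graphs with girth at least $14$}\label{sec:14}

In this section we prove Theorem~\ref{thm:14}, so let $G$ have girth at least $14$. We first describe some larger exchanges.

A private vertex is {\it exposed} if it is adjacent to $y^*$ for some $y\in S_1$, and it is {\it solid} otherwise. For each exposed vertex $u$, fix one such $y$ and call it $y_u$. Let $q(s)$ be the number of solid private neighbors of $s\in S$. Thus $q(s)=0$ if $s$ is anchored, and $q(s)=1$ if $s$ is free.

For $v\notin S$, let $P(v)$ be the set of private neighbors of the owners of $v$, other than $v$ itself. Define
\begin{align*}
Z(v)&=(N(v)\cap S)\cup\{y_u\mid u\in P(v)\text{ is exposed}\},\\
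I(v)&=\{v\}\cup\{u\in P(v)\mid u\text{ is solid}\}\cup\{y_u^*\mid u\in P(v)\text{ is exposed}\}.
\end{align*}
Let $T(v)$ be the tree formed by the edges from $v$ to its owners, the edges from these owners to $P(v)$, and the paths $u\,y_u^*\,y_u$ for exposed $u\in P(v)$. It has depth at most $4$ when rooted at $v$. The {\it cost} of $v$ is
\[
c(v)=|I(v)|-|Z(v)|=1-\ell(v)+|\{u\in P(v)\mid u\text{ is solid}\}|.
\]

\begin{keylemma}
Let $Z\subseteq S$ and $I\subseteq V(G)\setminus S$ satisfy $|I|<|Z|$ and $N(I)\cap S\subseteq Z$. Suppose that $N[I]$ contains $Z$ and all private neighbors of the vertices of $Z$. Then either two vertices of $I$ are adjacent, or some shared vertex outside $I$ has all of its owners in $Z$.
\end{keylemma}

\begin{proof}
Otherwise $(S\setminus Z)\cup I$ is an independent dominating set smaller than $S$.
\end{proof}

In each application, $Z\cup I$ lies in a tree $T$ assembled from the trees $T(v)$, and the paths of $T$ are non-backtracking walks of $G$. Within $T$, the set $I$ is independent and contains every common neighbor of two vertices of $Z$. By the girth condition, two vertices of $T$
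\begin{itemize}
\item at distance at most $13$ in $T$ are distinct in $G$,
\item at distance at most $12$ in $T$ are adjacent in $G$ only if they are adjacent in $T$, and
\item at distance at most $11$ in $T$ have no common neighbor in $G$ except one that they have in $T$.
\end{itemize}
So the Key Lemma gives a contradiction whenever $T$ has diameter at most $11$. In particular, taking $T=T(v)$ yields
\begin{equation}\label{eq:cost}
c(v)\ge0\quad\text{for every }v\notin S.
\end{equation}
For example, no double has two anchored owners.

We call $v\notin S$ {\it tight} if $c(v)=0$. Thus a private vertex is tight exactly when all other private neighbors of its owner are exposed. A solid private vertex is {\it critical} if its owner also owns a tight shared vertex.

Two kinds of critical vertices need special attention. A free vertex is {\it tied} if it owns a double together with an anchored vertex. A triple of type $012$ is {\it deficient} if its owner in $S_1$ is anchored, and in this case its owner $t\in S_2$ has $q(t)=2$ by~\eqref{eq:cost}. A vertex is {\it strong} if it is a private neighbor of a tied vertex, or of the owner in $S_2$ of a deficient triple.

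The double or triple $v$ in these two definitions is tight, so every strong vertex is critical. Moreover, $T(v)$ has exactly one vertex at depth $4$, and that vertex is anchored.

\begin{claim}\label{clm:crit}
The following hold:
\begin{enumerate}[\rm(i)]
\item No critical vertex has a tight neighbor.
\item A private neighbor of a vertex of $S_2$ has at most one strong neighbor.
\item Let $t\in S_2$ own a deficient triple, and let $t'\in S_2$ own a tight triple and satisfy $q(t')=2$. Then no private neighbor of $t$ is adjacent to a private neighbor of $t'$.
\end{enumerate}
\end{claim}

\begin{proof}
(i): Suppose that $u$ is critical because of a tight shared vertex $v$, and that $u$ has a tight neighbor $r$. Take $Z=Z(v)\cup Z(r)$ and $I=(I(v)\setminus\{u\})\cup I(r)$, so $|I|=|Z|-1$. The tree $T(v)\cup T(r)\cup\{ur\}$ has diameter at most $4+3+4=11$, which is a contradiction.

(ii): Let $r,r'$ be the private neighbors of $t\in S_2$. Suppose that $r$ has two strong neighbors $u$ and $u'$, arising from $v$ and $v'$. Take
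\[
Z=\{t\}\cup Z(v)\cup Z(v'),\qquad I=\{r,r'\}\cup(I(v)\setminus\{u\})\cup(I(v')\setminus\{u'\}),
\]
so $|I|=|Z|-1$. The tree consists of $T(v)$, $T(v')$, and the paths $uru'$ and $rtr'$.

The vertices of $I$ are at distance at most $6$ from $r$. The vertices of $Z$ are at distance at most $4$ from $r$, except for two anchored vertices $y$ and $y'$ at distance $7$. These two are distinct in $G$, since $y^*$ and $y'^*$ are. So $I$ is independent, and the shared vertex given by the Key Lemma must be a double owned by $y$ and $y'$. This contradicts~\eqref{eq:cost}.

(iii): Let $v$ and $v'$ be the two triples. Suppose that a private neighbor $u$ of $t$ is adjacent to a private neighbor $r$ of $t'$. Take $Z=Z(v)\cup Z(v')$ and $I=(I(v)\setminus\{u\})\cup I(v')$ in the tree $T(v)\cup T(v')\cup\{ur\}$. Again $|I|=|Z|-1$.

Measure distances from $u$. In $T(v)$, the vertices of $I$ are at distance at most $5$. Those of $Z$ are at distance at most $3$, except for one anchored vertex $y$ at distance $6$. In $T(v')$, the vertices of $I$ are at distance at most $6$, and those of $Z$ are at distance $2$, $4$, or $7$. So $I$ is independent, and the Key Lemma gives a double owned by $y$ and a vertex $y'$ at depth $4$ in $T(v')$.

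By~\eqref{eq:cost}, $y'$ is free. Hence $y'$ is tied and $y'^*$ is critical. Since $v'$ is tight and $q(t')=2$, the other two owners of $v'$ have only exposed private neighbors. These private neighbors are therefore tight, and one of them is adjacent to $y'^*$. This contradicts (i).
\end{proof}

We next use the optimality of $S$. A double is {\it soft} if it has a balanced free owner. By Lemma~\ref{lem:opt}~(ii), if $s$ is balanced, then no double adjacent to $s^*$ is soft.

\begin{claim}\label{clm:opt}
The following hold:
\begin{enumerate}[\rm(i)]
\item If $s$ is free with $\tau(s)=1$ and $\delta(s)=2$, then some double adjacent to $s^*$ is not soft.
\item At most one owner of a triple of type $022$ is hit by a free vertex.
\item Let $t\in S_2$ own a deficient triple, and let $u,u'$ be its private neighbors. Suppose that $u$ has a private neighbor whose sponsor has type $012$. Then $u'$ is not adjacent to a private neighbor of any vertex of $S_2\setminus\{t\}$.
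\end{enumerate}
\end{claim}

\begin{proof}
(i): Suppose that the two doubles have balanced free owners $t$ and $t'$. Flip $s$, $t$, and $t'$ in this order. The first flip adds one triple, and it increases both $\tau(t)$ and $\tau(t')$ by one. Any other effect of a flip on the status of a later vertex would close a cycle of length at most $10$. So each vertex is free when it is flipped, and the last two flips each remove one triple. The result is a lean set with fewer triples, which is a contradiction.

(ii): Suppose that free vertices $y$ and $y'$ hit the two owners in $S_2$, and flip $y$. The set remains lean, and the triple gets type $012$. Since $G$ has no cycle of length at most $10$, the vertex $y'$ is still free and still hits an owner of this triple. This contradicts Lemma~\ref{lem:lean}~(ii).

(iii): Let $v$ be the deficient triple, and let $x\in S_0$, $a\in S_1$, and $t$ be its owners. Then $Z(v)=\{x,a,t,y\}$, where $y$ hits $a$, and $I(v)=\{v,u,u',y^*\}$. By the girth condition, $S'=(S\setminus Z(v))\cup I(v)$ is an $i$-set, and no vertex of $S\cap S'$ loses two private neighbors.

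In $S'$, the vertices $x$ and $y$ are private neighbors of $v$ and $y^*$, respectively. Since $u$ and $u'$ are solid, $S'_0\setminus S_0$ consists of $u$, $u'$, and at most one vertex other than $a$ that is hit by $y$. As $x$ has been removed, $|S'_0|\le|S_0|+2$.

Let $r$ be the given neighbor of $u$. Let $x_1\in S_0$, $s_1\in S_1$, and $t_1\in S_2$ be the owners of its sponsor $v_1$. Suppose that $u'$ is adjacent to a private neighbor $r'$ of some $t_2\in S_2\setminus\{t\}$. All vertices named so far, together with the private neighbors of those in $S$, lie in a tree of diameter at most $11$. So there is no further adjacency or common neighbor among them.

With respect to $S'$, the triple $v_1$ has type $011$, and $r$ and $r'$ are doubles of type $01$. Flip $s_1$, $t_1$, and $t_2$ in this order. By Lemma~\ref{lem:size}~(ii), each is free when it is flipped, so no vertex loses its last private neighbor. The second flip gives a private neighbor to both $u$ and $x_1$, and the third gives one to $u'$. The final $i$-set has at most $|S_0|-1$ vertices without a private neighbor, which is a contradiction.
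\end{proof}

Now give each vertex $v$ the initial charge $4\mu(v)$. By~\eqref{eq:sum}, it suffices to make every charge non-negative. We use the following rules.

\smallskip\noindent\textbf{[Rule A]}
A free vertex $s$ sends $6$ to each adjacent tight triple and $4$ to each other adjacent triple. It sends $4$ to each adjacent double whose other owner is anchored. To each other adjacent double, it sends $2$ if $s$ is balanced and $3$ if $s$ is loose.

\smallskip\noindent\textbf{[Rule B]}
Let $s$ be free, and let $r\ne s$ be a neighbor of $s^*$. If $r$ is private, then its sponsor sends $4$ to $s$ when $s$ is tied, and $2$ otherwise. If $r$ is a double, then $r$ sends $6$ to $s$ when $r$ is neither soft nor tight, and $4$ otherwise.

\smallskip\noindent\textbf{[Rule C]}
Let $v$ be a deficient triple or a triple of type $002$, and let $t$ be its owner in $S_2$. Let $u$ be a private neighbor of $t$, and let $r\ne t$ be a neighbor of $u$. If $r$ is a double or a private neighbor of a vertex of $S_3$, then its sponsor sends $2$ to $v$. If $r$ is a private neighbor of a vertex of $S_2$, then its sponsor sends $1$ to $v$, unless the sponsor has type $012$.

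\smallskip
The vertex $u$ in Rule~C is solid by~\eqref{eq:cost}, so the rule covers every $r$. By Lemma~\ref{lem:lean}~(iii), only deficient triples receive payments of size $1$.

\begin{claim}\label{clm:S}
Every vertex of $S$ has non-negative final charge.
\end{claim}

\begin{proof}
A vertex of $S_3$ starts with $24$ and sends at most $6\cdot4$. The only other vertices of $S$ that send or receive charge are the free ones.

Let $s$ be free, and suppose first that $s$ owns no tight shared vertex. Then $s$ receives at least $4\delta(s)+2(2-\delta(s))=4+2\delta(s)$. If $s$ is balanced, then it sends $4+2\tau(s)$. If $s$ is loose, then it sends $6+\tau(s)\le4+2\delta(s)$.

Now suppose that $s$ owns a tight shared vertex. Then $s^*$ is critical, so it has no tight neighbor by Claim~\ref{clm:crit}~(i).

If $s$ is balanced, then each of the $\tau(s)$ doubles adjacent to $s^*$ sends $6$ to $s$, which pays for the triples of $s$. Each of the $2-\tau(s)$ private vertices adjacent to $s^*$ brings $4$ if $s$ is tied and $2$ otherwise, which pays for the doubles of $s$.

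If $s$ is loose with $\tau(s)=0$, then either $s$ is tied, receives at least $8$, and sends at most $8$, or $s$ is not tied, receives at least $6$, and sends $6$. If $s$ is loose with $\tau(s)=1$, then it receives at least $6+4$ by Claim~\ref{clm:opt}~(i), and it sends at most $6+4$.
\end{proof}

For $t\in S_2$, let $L(t)$ be the total charge that its shared neighbor sends on behalf of the two private neighbors of $t$.

\begin{claim}\label{clm:load}
For $t\in S_2$, we have $L(t)\le8$. Moreover, $L(t)\le6$ if $q(t)\ge1$, and $L(t)\le2$ if no free vertex hits $t$.
\end{claim}

\begin{proof}
Each payment counted in $L(t)$ belongs to one of the four edges that join a private neighbor of $t$ to a vertex outside $S$. If the other end of the edge is strong, then the payment is $4$ under Rule~B or $1$ under Rule~C. Otherwise the payment is at most $2$, under Rule~B.

If no free vertex hits $t$, then only Rule~C applies, and $L(t)\le2$ by Claim~\ref{clm:crit}~(ii). This includes the case $q(t)=2$.

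If $q(t)=1$, then the solid private neighbor of $t$ is tight. By Claim~\ref{clm:crit}~(i) it has no strong neighbor, so nothing is sent on its behalf. The other private neighbor accounts for at most $4+2$ by Claim~\ref{clm:crit}~(ii).

If $q(t)=0$, then both private neighbors of $t$ are tight. Neither has a strong neighbor, so $L(t)\le4\cdot2$.
\end{proof}

\begin{claim}\label{clm:shared}
Every shared vertex $v$ has non-negative final charge.
\end{claim}

\begin{proof}
Let $t$, and $t'$ if there is a second one, denote the owners of $v$ in $S_2$. We use~\eqref{eq:cost} and Claim~\ref{clm:load} throughout.

\smallskip\noindent\textbf{(Case 1)} Suppose that $v$ is a double, so it sends at most $6$ on its own behalf.
\begin{itemize}
\item Type $11$ starts with $0$ and receives at least $4$. It sends $6$ only if it is neither soft nor tight. Then both owners are loose, so it receives $6$.
\item Type $02$ starts with $8$, and $L(t)\le2$ by Lemma~\ref{lem:lean}~(ii).
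\item Type $12$ starts with $12$. If its owner in $S_1$ is free, then $v$ receives at least $2$ and sends at most $6+8$. Otherwise $q(t)\ge1$, so $v$ sends at most $6+6$.
\item Type $22$ starts with $24$ and sends at most $6+16$.
\end{itemize}

\noindent\textbf{(Case 2)} Suppose that $v$ is a triple with no owner in $S_0$.
\begin{itemize}
\item Type $111$ starts with $-12$. Either it has three free owners, or it has two free owners and is tight. In both cases it receives at least $12$.
\item Type $112$ starts with $0$. With two free owners, it receives at least $8$. With one free owner, either $q(t)=1$ and $v$ is tight, so that $v$ receives $6\ge L(t)$, or $q(t)=2$ and $v$ receives $4\ge L(t)$. With no free owner, $q(t)=2$ and $v$ is tight, so $L(t)=0$ by Claim~\ref{clm:crit}~(iii).
\item Type $122$ starts with $12$. If its owner in $S_1$ is free, then $v$ receives at least $4$ and sends at most $16$. Otherwise $q(t)+q(t')\ge2$, so $L(t)+L(t')\le\max\{6+6,8+2\}=12$.
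\item Type $222$ starts with $24$ and sends at most $24$.
\end{itemize}

\noindent\textbf{(Case 3)} Suppose that $v$ is a triple with an owner in $S_0$.
\begin{itemize}
\item Type $022$ starts with $8$. By Claim~\ref{clm:opt}~(ii), we may assume $L(t')\le2$, which suffices if $q(t)\ge1$. If $q(t)=0$, then $q(t')=2$ and $v$ is tight, so $L(t')=0$ by Claim~\ref{clm:crit}~(iii).
\item Type $002$ starts with $-8$. By Lemma~\ref{lem:lean}~(iii), it receives $8$ and sends nothing.
\item Type $012$ starts with $-4$, and it sends nothing by Lemma~\ref{lem:lean}~(ii) and Rule~C. If its owner in $S_1$ is free, then $v$ receives at least $4$. Otherwise $v$ is deficient. Then either each of the four edges in Rule~C brings at least $1$, or two of them bring $2$ each by Claim~\ref{clm:opt}~(iii).\qedhere
\end{itemize}
\end{proof}

By Claims~\ref{clm:S} and~\ref{clm:shared} and by~\eqref{eq:sum}, we have $24(n-3|S|)\ge0$. This proves Theorem~\ref{thm:14}.

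\section{Independent domination versus domination}\label{sec:ratio}

Cho, Choi, Kwon, and Park~\cite{CCKP} deduced from Theorem~\ref{thm:old} that $i(G)/\gamma(G)\le\frac54$ for cubic graphs without $4$-cycles. Extending this argument, Brinkmann and Van Overberghe~\cite{BV} proved that if $G$ has maximum degree at most $3$ and $i(G)\le\beta|V(G)|$ with $\beta\le\frac12$, then $i(G)/\gamma(G)\le\frac{6\beta}{2\beta+1}$. Substituting our three constants gives the following.

\begin{corollary}
Let $G$ be a cubic graph with girth at least $6$ and without $7$-cycles. Then $\frac{i(G)}{\gamma(G)}\le\frac{27}{22}$. The bound improves to $\frac{11}{9}$ if $G$ has no $8$-cycles, and to $\frac65$ if $G$ has girth at least $14$.
\end{corollary}

\end{document}
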